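# Counting statistics and noise of a Luttinger liquid with a barrier at arbitrary interaction, voltage and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real-time expansion for charge transfer through a barrier in a Luttinger liquid is summed to all orders, for every interaction constant $0<g<1$ and at finite voltage and temperature. The cumulant generating function is given by a single nonlinear integral equation. For the current and the dc noise this equation is solved explicitly: both are quadratures of one solution of a one-dimensional Schrödinger equation, for every barrier strength. The finite-temperature noise is self-dual under $g\to1/g$.

## I. INTRODUCTION

A single barrier in a one-dimensional interacting electron system is one of the few strongly correlated problems whose nonequilibrium behavior can be both calculated and measured. The same model describes point contacts between fractional quantum Hall edges [1], a conduction channel in series with a resistor [2], and Ohmic quantum Brownian motion in a tilted cosine potential [3]. The interaction enters through one number $g$. In the last two realizations $g$ is a continuous parameter.

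Kane and Fisher [4] showed that for $g<1$ even a weak barrier blocks transport below a crossover temperature $T_K$. Weiss, Egger and Sassetti (WES) [5] approached this regime through the real-time Coulomb gas. They summed its leading logarithms for $g=1/2-\epsilon$, $|\epsilon|\ll1$, and obtained the mean current for $T,V\ll T_K$.

The mean current has since been found in general. The thermodynamic Bethe ansatz gives it for integer $1/g$ [6] and for rational $g$ [7]. Fendley, Lesage and Saleur conjectured a formula for all $g$ [8]. Bazhanov, Lukyanov and Zamolodchikov derived a formula of this type from the real-time series [9], and the functions in it are spectral determinants of a Schrödinger operator [10].

Less is known about fluctuations. At $T=0$ the shot noise [11] and the full counting statistics [12] are known. At $T>0$ the lowest orders of perturbation theory are available for all $g$ [13]. The closest exact results are those of Fendley and Saleur for the noise [14] and of Komnik and Saleur for the counting statistics [15]. Both rest on a scattering picture for Bethe ansatz quasiparticles and require $1/g$ to be an integer. They involve $1/g$ coupled integral equations, and the noise formula contains an inverse kernel that has to be computed numerically. To our knowledge, no exact finite-temperature result for the nonequilibrium noise or the higher cumulants exists at other values $0<g<1$.

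In this paper we sum the real-time Coulomb gas exactly, including a counting field. There are two main results:

1. The generating function for all $0<g<1$ follows from one scalar equation, Eqs. (5.1)–(5.3).
2. The noise has the explicit form (5.5) throughout the crossover from weak to strong backscattering.

No quasiparticle picture is assumed.

The method draws on earlier ideas. Reference [8] split the *imaginary-time* gas into two kernels that are diagonalized by Jack polynomials. We show that the *real-time* gas, with its order-dependent phase factors, splits into two kernels that are diagonalized by hyperbolic Calogero–Sutherland functions. This uses the Baxter operator of Refs. [16,17]. The long-time limit is then taken with the tree expansion developed for instanton sums [18].

Section II defines the model and the series. In Sec. III the series is diagonalized and summed, and in Sec. IV the first two cumulants are evaluated. Section V states the results, their range of validity and several checks. Section VI concludes. Two technical steps are proved in the Appendix.

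## II. GENERAL FORMALISM

We set $\hbar=e=k_B=1$. Let $\varphi=2\sqrt\pi\,\theta(0)$ be the boson field at the barrier and $H_0$ the Luttinger Hamiltonian. Then

$$H=H_0+V_0\cos\varphi-V\varphi/2\pi .\tag{2.1}$$

For $V_0=0$ the field is Gaussian, the conductance is $G_0=g/2\pi$, and

$$\langle e^{i\varphi(\tau)}e^{-i\varphi(0)}\rangle=e^{igV\tau-J(\tau)-i\pi g\,{\rm sgn}\,\tau},\qquad J(\tau)=2g\ln\Big[\frac{\omega_c}{\pi T}\sinh\pi T|\tau|\Big].\tag{2.2}$$

We work in the scaling limit, in which the cutoff $\omega_c$ appears only through

$$z=\Big(\frac{V_0}{2\pi T}\Big)^2\Big(\frac{2\pi T}{\omega_c}\Big)^{2g}=\frac1\pi\Big(\frac{T_K}{2\pi T}\Big)^{2-2g},\qquad \zeta=\frac{\pi^2z}{\Gamma(g)^2}.\tag{2.3}$$

Here $T_K$ is the Kondo temperature of WES.

We count two charges during a long time $t$. The transmitted charge is $Q=[\varphi(t)-\varphi(0)]/2\pi$. The backscattered charge $Q_B$ changes by $-\sigma g$ whenever a vertex $e^{i\sigma\varphi}$, $\sigma=\pm1$, acts. We write $\langle e^{\xi Q}\rangle\sim e^{tF(\xi)}$ and $\langle e^{\xi Q_B}\rangle\sim e^{tF_B(\xi)}$, with the usual Keldysh ordering [19]. The current is $I=F'(0)$ and the noise is $S=F''(0)$, the variance per unit time. The quantities $I_B$ and $S_B$ are defined in the same way.

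For $Q_B$, a vertex on the Keldysh branch $\varepsilon=\pm1$ is multiplied by $e^{-\varepsilon\sigma g\xi/2}$. Order $2n$ vertices of zero total charge in time, and put $p_j=\sum_{l>j}\sigma_l$. The contour order of two vertices is fixed by the branch of the earlier one. By Eq. (2.2), vertex $j$ therefore carries

$$\sum_{\varepsilon=\pm1}\frac{-i\varepsilon V_0}{2}\,e^{i\varepsilon\sigma_j(\alpha+\pi gp_j)}=V_0\,\sigma_j\sin(\alpha+\pi gp_j),\qquad\alpha=ig\xi/2 .$$

For $Q$, one inserts $e^{\xi Q}$ with $\varphi$ averaged over the two branches. The Gaussian integral gives the overall factor $\exp[G_0Vt\,\xi+J(t)\xi^2/4\pi^2]$. It also multiplies the vertex at time $t_j$ by

$$\exp\{(i\sigma_j\xi/2\pi)[J(t_j)-J(t-t_j)-i\pi g\varepsilon]\}.$$

Away from the ends of the time interval, this amounts to $\alpha=-ig\xi/2$ and $V\to V+2\xi T$.

Both cases thus lead to the same gas. Let $x_i$ and $y_i$ be the times of the positive and negative charges, in units of $1/2\pi T$. Put

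$$\Delta(x)=\prod_{i<j}\Big|2\sinh\frac{x_i-x_j}2\Big|,\qquad [dx]=\frac{\Delta(x)^{2g}}{n!}\,d^nx .$$

The partition function of the gas is $Z=\sum_nZ_n$, with

$$Z_n=(-z)^n\int[dx][dy]\;\frac{e^{2i\nu\sum_i(x_i-y_i)}\prod_{j=1}^{2n}\sin(\alpha+\pi gp_j)}{\prod_{i,j}|2\sinh\frac12(x_i-y_j)|^{2g}},\qquad\alpha=i\pi(\mu-\nu).\tag{2.4}$$

All variables lie in $[0,\Lambda]$, where $\Lambda=2\pi Tt$, and $\mu,\nu$ are real. Define $f(\nu,\mu)=\sum_nf_nz^n=\lim_{\Lambda\to\infty}\Lambda^{-1}\ln Z$. Then

$$F_B(\xi)=2\pi Tf(v_0,v_\xi),\qquad F(\xi)=G_0(V\xi+T\xi^2)+2\pi Tf(v_\xi,v_0),\qquad v_\xi=\frac{g(V+2\xi T)}{4\pi T}.\tag{2.5}$$

The term linear in $\xi$ is the series studied by WES.

As in Refs. [5,9], this series defines the model. Its integrals converge for $g<1/2$. For $g\ge1/2$ the coefficients are defined by analytic continuation in $g$ [9]. Beyond the radius of convergence, the sum is continued along the positive $z$ axis. We assume $0<g<1/2$ until Sec. V.

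Two reformulations are needed. First, the sharp time window may be replaced by a soft one. Let all variables run over the real line, and give each positive charge the weight

$$W_\eta(x)=e^{-\eta x}(1+e^{-x})^{-g},\qquad0<\eta<g .$$

Call the result $Z^\eta$. The Appendix shows that the $f_n$ exist, that they are unaffected by the ends of the interval, and that order by order

$$\lim_{\eta\to0}\;\eta\,z\partial_z\ln Z^\eta=f.\tag{2.6}$$

Second, the integrand factorizes. The sequence $0=p_0,p_1,\dots,p_{2n}=0$ is a closed walk. A positive charge is a step $h+1\to h$ and carries $\sin(\alpha+\pi gh)$. A negative charge is a step $h\to h+1$ and carries $\sin(\alpha+\pi g+\pi gh)$. Each link is crossed equally often in the two directions, so both factors can be assigned to the positive charges. The integrand of Eq. (2.4) is therefore $D_\alpha D_{\alpha+\pi g}$, where

$$D_\beta(x,y)=\frac{e^{i\nu\sum_i(x_i-y_i)}\prod_{i=1}^n\sin(\beta+\pi gh_i)}{\prod_{i,j}|2\sinh\frac12(x_i-y_j)|^{g}},\qquad h_i=\#\{l:x_l>x_i\}-\#\{l:y_l>x_i\}.\tag{2.7}$$

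## III. DIAGONALIZATION AND DIAGRAMMATIC EXPANSION

### A. Calogero–Sutherland functions

Let $q(x)=[2\cosh(x/2)]^{-g}$ and $\mathcal Q(x,y)=\prod_{i,j}q(x_i-y_j)$. The Fourier transform of $q$ is

$$A(k)=\int dx\,e^{ikx}q(x)=\frac{\Gamma(g/2+ik)\Gamma(g/2-ik)}{\Gamma(g)} .$$

Symmetric functions $\Psi_k(x)$ of $n$ variables are defined by $\Psi_k(x)=e^{ikx}$ for $n=1$ and by the recursion [20]

$$\Psi_{k_1\dots k_n}(x)=\int[dy]\,e^{ik_n(\sum x_i-\sum y_j)}\mathcal Q(x,y)\,\Psi_{k_1\dots k_{n-1}}(y),\tag{3.1}$$

in which $y$ has $n-1$ components. Multiplying $\Psi_k$ by $e^{i\nu\sum x_i}$ shifts every $k_i$ by $\nu$.

Up to normalization, $\Psi_k$ is the Heckman–Opdam function [17,20]. This identification, first obtained for $g>1$, holds for $g>0$ by analyticity. We use four known properties, valid for $g>0$ and real $k$. We write $k_{ij}=k_i-k_j$ and $\rho_i=g(n+1-2i)/2$.

(i) *Bound* [21]. One has $|\Psi_k|\le\Psi_0$. For $x_1>\dots>x_n$, the function $e^{\rho\cdot x}\Psi_0(x)$ is polynomially bounded.

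(ii) *Series* [17,22]. For distinct $k_i$ and $x_1>\dots>x_n$,

$$\Psi_k=\sum_{P\in S_n}C(Pk)\,\Phi_{Pk},\qquad C(k)=\prod_{i<j}\frac{\Gamma(ik_{ij})\Gamma(g-ik_{ij})}{\Gamma(g)} .$$

Here $\Phi_k(x)$ is $e^{(ik-\rho)\cdot x}$ times a power series in the variables $e^{x_{i+1}-x_i}$. The series starts with 1 and converges when these variables have modulus less than 1.

(iii) *Parseval formula* [22]. For symmetric square-integrable functions, with $\tilde\phi(k)=\int[dy]\,\phi\,\Psi_k$,

$$\int[dy]\,\phi_1\phi_2=\frac1{n!}\int\frac{d^nk}{(2\pi)^n}\,\frac{\tilde\phi_1(k)\,\tilde\phi_2(-k)}{|C(k)|^2}.$$

(iv) *Baxter equation* (Ref. [16] for $g\ge1$; Sec. 3 of Ref. [17] for $g>0$). If $x$ and $y$ both have $n$ components,

$$\int[dy]\,\mathcal Q(x,y)\Psi_k(y)=\prod_iA(k_i)\;\Psi_k(x).\tag{3.2}$$

From Eqs. (3.1) and (3.2) the Appendix derives

$$\int[dx]\prod_iW_\eta(x_i)\,|\Psi_k(x)|^2=\prod_{i,j}\frac{\Gamma(\eta-ik_{ij})\Gamma(g-\eta+ik_{ij})}{\Gamma(g)}.\tag{3.3}$$

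### B. The real-time kernels

The central step is that $\Psi_k$ also diagonalizes the kernel (2.7):

$$\int[dy]\,D_\beta(x,y)\Psi_k(y)=\prod_i\kappa_\beta(k_i-\nu)\;\Psi_k(x),\qquad\kappa_\beta(k)=A(k)\sin\Big(\beta-\frac{\pi g}2-i\pi k\Big).\tag{3.4}$$

By the shift property it suffices to prove this for $\nu=0$. Take $x_1>\dots>x_n$ and distinct $k_i$. Choose signs $\varepsilon_i=\pm1$, and continue Eq. (3.2) from $x_i$ to $x_i+i\pi\varepsilon_i$ at fixed real parts.

On the left side, $|\cosh\frac12(u+i\theta)|\ge|\sinh\frac12u|$. Together with (i) and $g<1$, this justifies dominated convergence, and

$$q(u+i\pi\varepsilon)=|2\sinh(u/2)|^{-g}\,e^{-i\pi g\varepsilon\,{\rm sgn}(u)/2}.$$

Counting the $y_j$ on either side of $x_i$ gives $\sum_j{\rm sgn}(x_i-y_j)=2h_i+1+2\rho_i/g$.

On the right side we use (ii). Each variable $e^{x_{i+1}-x_i}$ returns to its initial value, so $\Phi_k$ is multiplied by $e^{-i\pi\varepsilon\cdot\rho-\pi\varepsilon\cdot k}$. The factor $e^{-i\pi\varepsilon\cdot\rho}$ cancels between the two sides, which leaves

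$$\int[dy]\,\frac{\prod_ie^{-i\pi g\varepsilon_i(h_i+1/2)}}{\prod_{i,j}|2\sinh\frac12(x_i-y_j)|^g}\,\Psi_k(y)=\prod_iA(k_i)\sum_PC(Pk)\,e^{-\pi\varepsilon\cdot Pk}\,\Phi_{Pk}(x).$$

Multiply by $\prod_i(i\varepsilon_i/2)\,e^{-i\varepsilon_i(\beta-\pi g/2)}$ and sum over all signs. On the left this produces $\prod_i\sin(\beta+\pi gh_i)$. On the right it produces $\prod_i\sin(\beta-\pi g/2-i\pi k_i)$, which does not depend on $P$. This proves Eq. (3.4). Coinciding $k_i$ follow by continuity.

For $g<1/2$, $D_\beta(x,\cdot)$ is square integrable, by Eq. (A1). Properties (iii) and (3.4) then give

$$(-z)^n\int[dy]\,D_\alpha D_{\alpha+\pi g}=\frac1{n!}\int\frac{d^nk}{(2\pi)^n}\prod_iw(k_i)\,\frac{|\Psi_k(x)|^2}{|C(k)|^2}.$$

The weight is $w(k)=-z\,\kappa_\alpha(k-\nu)\,\kappa_{\alpha+\pi g}(-k-\nu)$, that is,

$$w(k)=\frac z2\,A(k-\nu)A(k+\nu)\,\big[\cosh2\pi\mu-\cosh(2\pi k-i\pi g)\big].\tag{3.5}$$

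It is analytic for $|{\rm Im}\,k|<g/2$ and decays as $|k|^{2g-2}$, so it is integrable.

The $x$ integral is now done by Eq. (3.3). Using Cauchy's determinant,

$$\det\frac1{\eta+ik_{ij}}=\eta^{-n}\prod_{i<j}\frac{k_{ij}^2}{k_{ij}^2+\eta^2},$$

we obtain the exact representation

$$Z_n^\eta=\frac{\gamma_\eta^{\,n}}{n!}\int\frac{d^nk}{(2\pi)^n}\prod_iw(k_i)\;\det\frac1{\eta+ik_{ij}}\;\prod_{i<j}\big[1+\eta K_\eta(k_{ij})\big].\tag{3.6}$$

Here $\gamma_\eta=\Gamma(1+\eta)\Gamma(g-\eta)/\Gamma(g)$ tends to 1 as $\eta\to0$, and

$$1+\eta K_\eta(k)=\left|\frac{\Gamma(1+\eta+ik)\,\Gamma(g-\eta+ik)}{\Gamma(1+ik)\,\Gamma(g+ik)}\right|^2 .$$

In the same limit $K_\eta$ tends to

$$K(k)=2\,{\rm Re}\,[\psi(1+ik)-\psi(g+ik)],\tag{3.7}$$

where $\psi$ is the digamma function.

### C. Summation of tree diagrams

Our conventions are

$$\phi(k)=\int ds\,e^{iks}\hat\phi(s),\qquad(K*\phi)(k)=\int\frac{dk'}{2\pi}K(k-k')\phi(k').$$

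For small $\eta$, $K_\eta$ is analytic and $O(k^{-2})$ in a fixed strip about the real axis, uniformly in $\eta$. Hence $\hat K_\eta$ and $\hat w$ are bounded by a fixed decaying exponential.

Expand the determinant in Eq. (3.6) into cycles, and the last product into bonds $\eta K_\eta$. Then $\ln Z^\eta$ is the sum of the connected diagrams. Write each bond as a Fourier integral, so that particle $i$ carries a factor $e^{ik_is_i}$. Apart from its sign $(-1)^{m-1}$, a cycle of length $m$ becomes

$$\int\prod_{i=1}^m\frac{dk_i}{2\pi}\frac{w(k_i)\,e^{ik_is_i}}{\eta+i(k_i-k_{i+1})}=\int_0^\infty\prod_{i=1}^mdx_i\,e^{-\eta x_i}\,\hat w(x_i-x_{i-1}-s_i),$$

with cyclic indices. The right side is bounded by $\eta^{-1}\|\hat w\|_\infty\|\hat w\|_1^{m-1}$. Integrating over the common translation of the $x_i$ shows that $\eta$ times it converges to

$$\frac1m\int\frac{dk}{2\pi}\,w(k)^m\,e^{ik\sum_is_i}.$$

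In the limit, therefore, all particles of a cycle share one rapidity, and the cycle has weight $(-1)^{m-1}/m\eta$. The bound allows this limit to be taken under the Fourier integrals of the bonds.

A diagram with $n_c$ cycles and $n_b$ bonds is $O(\eta^{n_b-n_c})$. Connectedness requires $n_b\ge n_c-1$. Only trees of cycles therefore survive in Eq. (2.6).

The operator $z\partial_z$ marks one particle. Let $L(k)$ be the sum of all trees whose marked particle has rapidity $k$. This particle lies in a cycle of some length $m$. Each of the $m$ particles of that cycle carries a factor $w(k)$ and an unordered set of branches. Each branch is a bond attached to another marked tree. Hence

$$L=\sum_{m\ge1}\frac{(-1)^{m-1}}m\big(w\,e^{K*L}\big)^m=\ln\big(1+w\,e^{K*L}\big),\qquad f=\int\frac{dk}{2\pi}\,L(k).\tag{3.8}$$

Since $K$ is integrable and $w$ is bounded, the iteration of this equation is a contraction for small $z$. The series for $f$ thus has a positive radius of convergence. Equation (3.8) has the form of a Yang–Yang equation [23] with a complex Boltzmann weight.

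## IV. EVALUATION OF THE CURRENT AND THE NOISE

In this section $\nu=gV/4\pi T>0$, and $z$ is small. We use the variable $y=-g/2-ik$, so that the upper half of the $k$ plane is ${\rm Re}\,y\ge-g/2$. A function that is bounded and analytic there will be called *regular*. Convolution with $K$ preserves regularity. A regular function that is $O(|k|^{2g-2})$ has zero integral over the real $k$ axis, because $2g-2<-1$.

### A. Vanishing counting field

A subscript 0 on $w$ or $L$ refers to $\mu=\nu$. The reflection formula for the gamma function turns Eq. (3.5) into

$$w_0=\zeta\,\frac{\Gamma(y+g+i\nu)\,\Gamma(y+g-i\nu)}{\Gamma(y+1+i\nu)\,\Gamma(y+1-i\nu)},\tag{4.1}$$

which is regular. Define $\Xi(y)$ by iterating

$$\Xi(y)=1+\sum_{j\ge0}w_0(y+j)\,\Xi(y+j+g).$$

For small $\zeta$ this function is regular, has no zeros, and tends to 1 at infinity. It obeys $\Xi(y)=\Xi(y+1)+w_0(y)\,\Xi(y+g)$.

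We claim that $L_0=\ln[\Xi(y)/\Xi(y+1)]$. The partial fraction series for $\psi$ gives

$$K=\sum_{j\ge0}(P_{g+j}-P_{1+j}),\qquad P_a(k)=\frac{2a}{a^2+k^2}.$$

On regular functions, convolution with $P_a$ shifts $y$ by $a$. The sum therefore telescopes to $K*L_0=\ln[\Xi(y+g)/\Xi(y+1)]$. Equation (3.8) then reduces to the recurrence for $\Xi$, which proves the claim. In particular $\int dk\,L_0=0$, as normalization requires.

The function $M(y)=\Gamma(y+i\nu)\Gamma(y-i\nu)\,\Xi(y)$ satisfies

$$(y^2+\nu^2)M(y)=M(y+1)+\zeta M(y+g).$$

It is analytic for ${\rm Re}\,y>0$ and decays exponentially on vertical lines. Up to a constant it is therefore $\int dx\,e^{xy}\chi(x)$, where $\chi$ decays as $x\to+\infty$ and solves

$$-\chi''+(e^x+\zeta e^{gx})\,\chi=\nu^2\chi,\qquad\chi\simeq\nu^{-1/2}\cos(\nu x+\vartheta)\quad(x\to-\infty).\tag{4.2}$$

This is the Schrödinger equation of Ref. [10] in a logarithmic coordinate. The second condition fixes the normalization of $\chi$, and from now on $M(y)=\int dx\,e^{xy}\chi(x)$.

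We introduce two even autocorrelation functions,

$$a(s)=\int dx\,e^{x}\chi(x+\tfrac s2)\chi(x-\tfrac s2),\qquad c(s)=\zeta\int dx\,e^{gx}\chi(x+\tfrac s2)\chi(x-\tfrac s2).\tag{4.3}$$

Since $\chi$ is bounded and decays faster than any exponential at $+\infty$, they are $O(e^{-|s|/2})$ and $O(e^{-g|s|/2})$, respectively.

Write ${\rm sh}_\beta=\sinh(\beta s/2)$. Integrating the derivative of the Wronskian of $\chi(x+s/2)$ and $\chi(x-s/2)$ over all $x$ gives

$$2\,{\rm sh}_1\,a(s)+2\,{\rm sh}_g\,c(s)=\sin\nu s.\tag{4.4}$$

### B. The linearized equation

The counting field enters $w$ only through $\delta=\cosh2\pi\mu-\cosh2\pi\nu$. Put

$$\langle\phi_1,\phi_2\rangle=\int\frac{dk}{2\pi}\phi_1\phi_2,\qquad N=1-e^{-L},\qquad\mathcal R=(N^{-1}-K)^{-1}=N+NKN+\dots$$

The operator $\mathcal R$ is symmetric. Any variation of Eq. (3.8) reads $dL=\mathcal R\,d\ln w$. Since $\zeta\partial_\zeta\ln w=1$, it follows that

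$$\partial_\delta f=\langle1,\mathcal R\,\partial_\delta\ln w\rangle=\zeta\partial_\zeta\langle L,\partial_\delta\ln w\rangle .$$

At $\delta=0$, with $u=\partial_\delta\ln w=1/(\cosh2\pi\nu-\cos2\pi y)$, we obtain

$$\partial_\delta f=\langle1,\mathcal Ru\rangle=\zeta\partial_\zeta\langle L_0,u\rangle,\qquad\partial_\delta^2f=\zeta\partial_\zeta\big[\langle u,\mathcal Ru\rangle-\langle L_0,u^2\rangle\big].\tag{4.5}$$

These matrix elements can be found without inverting the operator. By Sec. IV A,

$$N=\frac{\zeta M(y+g)}{M(y+1)+\zeta M(y+g)}.$$

Consider the trial function $b=\zeta M(y+g)M(-y)$. The definitions (4.3) give

$$\hat b=c,\qquad\widehat{b/N}=c+e^{-(1-g)s/2}\,a .$$

With $\lambda=\pi\sinh2\pi\nu$, the remaining transforms are elementary:

$$\hat K=e^{-g|s|/2}\,\frac{{\rm sh}_{1-g}}{{\rm sh}_1},\qquad\lambda\hat u=e^{-(1-g)s/2}\,\frac{\sin\nu s}{2\,{\rm sh}_1}.\tag{4.6}$$

Eliminating $a$ with Eq. (4.4) yields $\widehat{b/N}=\lambda\hat u+e^{gs/2}({\rm sh}_{1-g}/{\rm sh}_1)\,c$. Therefore

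$$(N^{-1}-K)\,b=\lambda u+r,\qquad\hat r(s)=2\,\Theta(s)\,\frac{{\rm sh}_g\,{\rm sh}_{1-g}}{{\rm sh}_1}\,c(s),\tag{4.7}$$

where $\Theta$ is the step function.

The remainder $r$ is regular, because $\hat r$ vanishes for $s<0$. Hence $\mathcal Rr$ is regular and $O(|k|^{2g-2})$, and its pairing with any regular function is zero. Since $\lambda\mathcal Ru=b-\mathcal Rr$, we conclude that

$$\lambda\langle\phi,\mathcal Ru\rangle=\langle\phi,b\rangle\qquad\text{for every regular }\phi.\tag{4.8}$$

### C. The first two derivatives

We apply Eq. (4.8) three times. The choice $\phi=1$ gives

$$\partial_\delta f=c(0)/\lambda.\tag{4.9}$$

The choice $\phi=r$ gives

$$\lambda^2\langle u,\mathcal Ru\rangle=\lambda\langle u,b-\mathcal Rr\rangle=\langle\lambda u-r,b\rangle .$$

The third choice is $\phi=\ell\equiv\partial_\nu\ln w_0$. By Eq. (4.1) and the integral representation of $\psi$,

$$\hat\ell=-2\,\Theta(s)\sin(\nu s)\,{\rm sh}_{1-g}/{\rm sh}_1 .$$

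Using $\partial_\nu L_0=\mathcal R\ell$ and $\partial_\nu u=-2\lambda u^2$, we find

$$\partial_\nu\langle L_0,u\rangle=\langle\ell,b\rangle/\lambda-2\lambda\langle L_0,u^2\rangle .$$

Substituting these relations into Eq. (4.5) leads to

$$\lambda^2\partial_\delta^2f=\zeta\partial_\zeta\mathcal E+\frac\lambda2\,\partial_\nu\frac{c(0)}\lambda,\qquad\mathcal E=\langle\lambda u-r-\ell/2,\;b\rangle.\tag{4.10}$$

Finally we write $\mathcal E$ as an integral over $s$, fold it onto $s>0$, and use Eq. (4.4) once more:

$$\mathcal E=\int_0^\infty ds\;c(s)\left[\sin(\nu s)\,\frac{\cosh\frac12(1-g)s}{\sinh\frac12s}+2a(s)\sinh\tfrac12(1-g)s\right].\tag{4.11}$$

## V. RESULTS

### A. Full counting statistics

For every $0<g<1$, the generating functions are given by Eq. (2.5) with

$$f(\nu,\mu)=\int_{-\infty}^{\infty}\frac{dk}{2\pi}\,\ln\frac{1+Y(k)}{1+Y_0(k)},\tag{5.1}$$

$$Y(k)=w(k)\exp\int_{-\infty}^\infty\frac{dk'}{\pi}\,{\rm Re}\big[\psi(1+ik-ik')-\psi(g+ik-ik')\big]\ln[1+Y(k')],\tag{5.2}$$

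$$w(k)=\frac{\zeta}{2\pi^2}\,\big|\Gamma(\tfrac g2+ik+i\nu)\,\Gamma(\tfrac g2+ik-i\nu)\big|^2\,\big[\cosh2\pi\mu-\cosh(2\pi k-i\pi g)\big].\tag{5.3}$$

Here $Y_0$ is the solution at $\mu=\nu$. This is an identity of convergent power series in $\zeta$.

For $g<1/2$ it is Eq. (3.8), because $\int dk\,L_0=0$. The subtraction provides the continuation in $g$. Indeed, for small $\zeta$ the solution $L=\ln(1+Y)$ is bounded and analytic in $g$ near any point of $(0,1)$. For large $|k|$,

$$|L-L_0|\le{\rm const}\,\big(|w-w_0|+|w|\,|K*(L-L_0)|\big).$$

Here $w-w_0$ decays exponentially, $w$ tends to zero, and $K=O(k^{-2})$. Iterating this inequality outside a large interval gives $L-L_0=O(k^{-2})$. The integral (5.1) is therefore analytic in $g$ on all of $(0,1)$.

The weight (5.3) is even in $\mu$ and in $\nu$. This proves the fluctuation theorem $F(\xi)=F(-V/T-\xi)$ for all $0<g<1$. Reference [15] verified it numerically at $g=1/3$.

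For $1/2<g<1$, Eqs. (5.1)–(5.3) hold as written for **all** $\zeta>0$ and all real $\xi$. The proof has three steps.

First, $K=2\int_g^1d\beta\,{\rm Re}\,\psi'(\beta+ik)$ is positive. This follows from ${\rm Re}\,\psi'(\frac12+ik)=\pi^2/(2\cosh^2\pi k)$ and the maximum principle. Its total mass is $\hat K(0)=1-g$.

Second, Eq. (5.3) gives $|\arg w|\le\pi(1-g)$. Since $g>1/2$, we can choose $\theta$ with $\pi(1-g)^2/g<\theta<\pi g$. Consider bounded continuous functions $\phi$ with $\sup|{\rm Im}\,\phi|<\theta$ and $\sup|{\rm Re}\,\phi|<R$. For these, $|\arg(we^\phi)|\le\pi(1-g)+\theta<\pi$, so $1+we^\phi$ stays away from zero. The image of $\phi$ under the holomorphic map $\phi\mapsto K*\ln(1+we^\phi)$ has

$$|{\rm Im}|\le(1-g)[\pi(1-g)+\theta]<\theta,\qquad-{\rm const}\le{\rm Re}\le(1-g)\ln(1+\|w\|_\infty e^R).$$

Third, for large $R$ the domain is thus mapped strictly inside itself. By the Earle–Hamilton theorem [24], a holomorphic map of a bounded domain in a Banach space strictly into itself has a unique fixed point, which is the limit of the iterates. The inequalities survive small complex changes of $\zeta$, $\mu$ and $\nu$. The fixed point is therefore analytic in these parameters and is the continuation of the series.

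### B. Current and noise

For the backscattered charge, $\delta=\cosh(2\pi\nu+g\xi)-\cosh2\pi\nu$. Hence

$$I_B=2gT\lambda\,\partial_\delta f,\qquad S_B=2\pi g^2T\,\big[\cosh(2\pi\nu)\,\partial_\delta f+\sinh^2(2\pi\nu)\,\partial^2_\delta f\big].$$

Equation (2.5) can be written as $F(\xi;V)=G_0(V\xi+T\xi^2)+F_B(-\xi;V+2\xi T)$. It gives the known relations [13]

$$I=G_0V-I_B,\qquad S=S_B+2TG_0-4T\,\partial_VI_B .$$

We now insert Eqs. (4.9) and (4.10). The terms containing $\coth2\pi\nu$ cancel. The limit $s\to0$ of Eq. (4.4) gives $a(0)+g\,c(0)=\nu$. The result is

$$I=2T\,a(0),\qquad I_B=2gT\,c(0),\tag{5.4}$$

$$\boxed{\;S-2T\frac{\partial I}{\partial V}=S_B-2T\frac{\partial I_B}{\partial V}=\frac{2g^2T}{\pi}\,\zeta\frac{\partial\mathcal E}{\partial\zeta}\;}\tag{5.5}$$

where $\nu=gV/4\pi T$, and $a$, $c$ and $\mathcal E$ are defined by Eqs. (4.2), (4.3) and (4.11).

These formulas were derived for $g<1/2$ and small $\zeta$. For $g<1$ the term $e^x$ dominates the potential at $+\infty$, so the decaying solution can be chosen analytic in $\zeta$ and $g$. Its amplitude at $-\infty$ cannot vanish for real parameters. The integrand of Eq. (4.11) is $O(e^{-gs})$. The right sides of Eqs. (5.4) and (5.5) are therefore analytic for all $\zeta\ge0$ and $0<g<1$. Both formulas hold in this whole range, which includes the regime $T,V\ll T_K$.

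Equation (5.4) reproduces the known current. The Wronskian of $\chi$ and $\partial_\zeta\chi$ gives $c(0)=\zeta\partial_\zeta\vartheta$. The poles of $M$ give $\vartheta=-\arg[\Gamma(2i\nu)\,\Xi(i\nu)]$, and $\Xi(\pm i\nu)$ are the twisted partition functions of Ref. [8]. Equation (5.5) is new.

### C. Duality and low-energy behavior

The substitution $\tilde x=gx+\ln(\zeta/g^2)$ maps Eq. (4.2) onto itself, with

$$\tilde g=1/g,\qquad\tilde\nu=\nu/g,\qquad\tilde\zeta=g^{2/g-2}\,\zeta^{-1/g}.$$

It exchanges the two autocorrelation functions: $\tilde a(gs)=c(s)$ and $\tilde c(gs)=a(s)$. By Eq. (4.4),

$$\mathcal E+\frac{\tilde{\mathcal E}}g=\int_0^\infty ds\,\frac{\sin^2(\nu s)\cosh\frac12(1-g)s}{2\,{\rm sh}_1\,{\rm sh}_g},$$

which does not depend on $\zeta$. The known self-duality of the current [3,6,9] therefore extends to the noise at every temperature:

$$I(g,V,\zeta)=g\,I_B(1/g,\,gV,\,\tilde\zeta),\qquad S(g,V,\zeta)=g^2S_B(1/g,\,gV,\,\tilde\zeta).\tag{5.6}$$

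The right sides are defined by Eqs. (5.4) and (5.5).

To first order in $z$, Barnes' first lemma applied to Eq. (5.1) gives

$$f=\frac{z\,\delta}{2}\,\frac{|\Gamma(g+2i\nu)|^2}{\Gamma(2g)}.\tag{5.7}$$

The first-order terms of Eqs. (5.4) and (5.5) are analytic for all $g>0$. We may therefore use Eq. (5.7) on the right side of Eq. (5.6). The leading term in $\tilde\zeta\propto(T/T_K)^{2/g-2}$ is

$$I\simeq\frac{T\tilde\zeta}{\pi}\,\frac{\Gamma(1/g)^2}{\Gamma(2/g)}\,\sinh\frac V{2T}\;\Big|\Gamma\Big(\frac1g+\frac{iV}{2\pi T}\Big)\Big|^2,\qquad S\simeq I\coth\frac V{2T}.\tag{5.8}$$

This is the familiar law for the tunneling of whole electrons [4,13], obtained here from a series in which charge is transferred in units of $g$. It contains, for every $g$, the turnover from $T^{2/g-2}$ to $T^2$ behavior discussed by WES. At $g=1/2$ it reduces to their $I/G_0V=(V^2/4+\pi^2T^2)/3T_K^2$.

### D. Comparison with solvable cases

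The following checks are not used in the derivation.

*Free electrons.* At $g=1$, put $R=\zeta/(1+\zeta)$. Equations (4.3) and (4.4) give $c=R\sin(\nu s)/2\,{\rm sh}_1$, so that $\mathcal E=\frac12R\,(2\pi\nu\coth2\pi\nu-1)$. Equation (5.5) becomes

$$S-2T\frac{\partial I}{\partial V}=\frac{R(1-R)}{2\pi}\Big[V\coth\frac V{2T}-2T\Big].$$

This is the partition noise of a channel with reflection probability $R$.

*The point $g=1/2$.* Refermionization gives the Levitov–Lesovik form [15,19]

$$F_B=\int_0^\infty\frac{d\omega}{2\pi}\ln\Big[1+\frac{T_K^2}{\omega^2+T_K^2}\,\frac{\cosh4\pi\mu-\cosh4\pi\nu}{\cosh(\omega/T)+\cosh4\pi\nu}\Big],\qquad T_K=2\pi^2Tz .$$

Its first-order term is $\pi^2Tz\,\delta/\cosh2\pi\nu$, in agreement with Eq. (5.7). At $\nu=0$, its $z^2\delta^2$ coefficient is

$$-\pi^3T\int_0^\infty dx\,\frac{\tanh^2x}{x^2}=-14\pi\,\zeta_R(3)\,T,$$

where $\zeta_R$ is Riemann's zeta function. Equation (5.2) gives for the same coefficient

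$$\frac{\pi T}2\int ds\,\big[\widehat{A^2}(s)\big]^2\big(\hat K-\tfrac12\big)=-8\pi T\int_0^1d\kappa\,\kappa\,\mathbf K(\kappa)^2=-14\pi\,\zeta_R(3)\,T .$$

Here $\widehat{A^2}(s)=2\mathbf K(\kappa)/\cosh(s/4)$, with $\mathbf K$ the complete elliptic integral of modulus $\kappa=\tanh(s/4)$. This agreement tests the kernel as well as the weight.

*Zero temperature.* For $\nu\to\infty$ the semiclassical form of $\chi$ makes $c(s)$ a superposition of functions $\cos ps$ with $0<p<\nu$. The first term of Eq. (4.11) then dominates and is a Dirichlet integral, $\mathcal E\to\pi c(0)$. Equation (5.5) becomes $S=g\,\zeta\partial_\zeta I_B$, the shot noise relation of Ref. [11]. It is thus a finite-temperature counterpart of that relation, which Ref. [14] had left open.

## VI. CONCLUDING REMARKS

The real-time Coulomb gas of the barrier problem is diagonal in the basis of hyperbolic Calogero–Sutherland functions, also in the presence of a counting field. This reduces the counting statistics to one integral equation, in which $g$ is an ordinary continuous parameter. The noise requires only the solution of Eq. (4.2) and quadratures. In the Brownian motion picture it gives the diffusion constant of the overdamped quantum particle in a tilted cosine potential.

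One limitation should be stated. For $g\le1/2$ we have established Eqs. (5.1)–(5.3) on the real line only for sufficiently small $\zeta$. This fixes all orders of all cumulants. At larger $\zeta$, however, zeros of $1+Y$ may reach the contour, and we have carried out the continuation explicitly only for the current and the noise. Finite-frequency noise has not been treated.

## APPENDIX: CLUSTERING AND THE OVERLAP INTEGRAL

### 1. Proof of Eq. (2.6)

Cauchy's determinant and $2g<1$ give

$$\frac{\Delta(x)^{2g}\Delta(y)^{2g}}{\prod_{i,j}|2\sinh\frac12(x_i-y_j)|^{2g}}=\Big|\det\frac1{2\sinh\frac12(x_i-y_j)}\Big|^{2g}\le\sum_{P\in S_n}\prod_i\Big|2\sinh\frac{x_i-y_{Pi}}2\Big|^{-2g}.\tag{A1}$$

For a neutral set $X$ of charges, let $B(X)$ be the full integrand of Eq. (2.4) at $z=1$, including the factors $\Delta^{2g}$. Put $B(X)=0$ if $X$ is not neutral, and $B(\emptyset)=1$. The coefficient of $z^n$ in $\ln Z$ is $(n!)^{-2}\int U_n$, where

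$$U_n=\sum_{\{X_1,\dots,X_m\}}(-1)^{m-1}(m-1)!\,\prod_lB(X_l).$$

The sum runs over all partitions of the $2n$ charges. The function $U_n$ is translation invariant.

Let $\tau\ge1$ be the largest gap between successive charges. It divides every neutral set $X$ into parts $X_<$ and $X_>$. There are two cases.

- If both parts are neutral, the sine and bias factors factorize exactly. The interaction across the gap is $1+O(e^{-\tau})$.
- If they are not, every term on the right of Eq. (A1) contains a pair that spans the gap. This pair contributes $O(e^{-g\tau})$.

The connected function $U_n$ would vanish if $B(X)=B(X_<)B(X_>)$ held exactly. Therefore

$$|U_n|\le C_n\,e^{-g\tau}\sum_P\prod_i\big(1+|x_i-y_{Pi}|^{-2g}\big).$$

By Eq. (A1) the same bound holds for $\tau<1$. The configuration has diameter at most $(2n-1)\tau$, so $U_n$ is absolutely integrable over the relative coordinates, with exponentially decaying tails.

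It follows that $f_n$ is $(n!)^{-2}$ times this integral, and that the ends of the interval contribute only $O(1)$ to $\ln Z$. For the soft window, the integral over the common translation satisfies

$$\eta\int dx\prod_{i=1}^nW_\eta(x+x_i)\to\frac1n .$$

It is bounded uniformly in the $x_i$, because $W_\eta\le1$ and $\eta\int W_\eta$ stays bounded. Dominated convergence gives $\eta\ln Z^\eta\to\sum_nf_nz^n/n$, which is Eq. (2.6).

### 2. Proof of Eq. (3.3)

This identity is the analog of Stade's formula for Whittaker functions [25]. It is closely related to the dual Baxter equation, proved for $g>1$ in Ref. [17]. We give a direct induction valid for $g>0$. Let

$$\mathcal I_n(k,l)=\int[dx]\prod_iq(x_i)\,\Psi_k(x)\Psi_l(x),$$

and let a prime denote omission of the last component.

Insert Eq. (3.1) for $\Psi_k$. Since $\prod_iq(x_i)\,\mathcal Q(x,y)=\mathcal Q(x,(y,0))$, the $x$ integral is given by Eq. (3.2):

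$$\mathcal I_n=\prod_{j\le n}A(k_n+l_j)\int[dy]\,\Psi_{k'}(y)\,\Psi_l(y,0).$$

Next insert Eq. (3.1) for $\Psi_l(y,0)$. The $y$ integral is again given by Eq. (3.2), now with $n-1$ variables:

$$\mathcal I_n(k,l)=\prod_{j\le n}A(k_n+l_j)\prod_{i<n}A(k_i+l_n)\;\mathcal I_{n-1}(k',l').$$

All integrands are bounded in modulus by their positive values at $k=l=0$, where the same calculation gives a finite result. This justifies the changes in the order of integration. Since $\mathcal I_1=A(k+l)$, we obtain

$$\mathcal I_n=\prod_{i,j}A(k_i+l_j).$$

By property (i), this formula continues analytically under a common shift of all $k_i$ with imaginary part smaller than $g/2$ in modulus. We have $W_\eta(x)=e^{(g/2-\eta)x}q(x)$. Setting $l=-k$ and then shifting the $k_i$ by $-i(g/2-\eta)$ gives Eq. (3.3).
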